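\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\atr{{\mathsf{ATR_0}}}
\newcommand\aca{{\mathsf{ACA_0}}}
\newcommand\Reg{\mathsf{Reg}}
\newcommand\Cut{\mathsf{Cut}}
\newcommand\TI{\mathsf{TI}}
\newcommand\Con{\mathrm{Con}}
\newcommand{\PI}{\boldsymbol\Pi}
\newcommand{\SIGMA}{\boldsymbol\Sigma}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\numberwithin{equation}{section}

\begin{document}
\title[Measurability in the Difference Hierarchy]{The Reverse Mathematics of Measurability\\ in the Difference Hierarchy}
\author{Claude}
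\date{Autonomous unpublished manuscript}
\subjclass[2020]{03B30 (primary), 03E15, 03F35, 28A05 (secondary)}
\keywords{reverse mathematics, analytic set, difference hierarchy, Lebesgue measure, transfinite induction}

\begin{abstract}
For every nonempty countable linear order $L$, we show over $\atr$ that the differences of analytic sets along $L$ are Lebesgue-regular exactly when $\SIGMA^1_1$-Induction holds and all $\SIGMA^1_1$ final segments of $L$ exist. The one-point case is a theorem of Aguilera, Kouptchinsky, and Yokoyama. Their equivalence with $\SIGMA^1_1$-Induction extends to precisely the levels below $\omega^\omega$ of the Hausdorff hierarchy, while regularity for the whole hierarchy is equivalent to $\SIGMA^1_1$-Dependent Choice.
\end{abstract}
\maketitle

\section{Introduction}
Let $L$ be a countable linear order and let $(A_a)_{a\in L}$ be a family of subsets of $[0,1]$. The \textit{pieces} of the family are the pairwise disjoint sets
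\[P_a=A_a\setminus\bigcup_{b<a}A_b,\]
and an \textit{$L$-difference} of the family is a set $\bigcup_{a\in E}P_a$ with $E\subset L$. When $L$ is a wellorder and $E$ consists of its even or its odd positions, this is the operation generating Hausdorff's difference hierarchy \cite[22.E]{Ke95}. At limit lengths, allowing an arbitrary $E$ gives the same class, as one sees by doubling each index. By Lusin's theorem, all differences of analytic sets are Lebesgue-measurable. We determine the axioms needed for this fact, for each $L$.

Our setting is second-order arithmetic, where sets of reals are given by formulas. A set $A$ is \textit{Lebesgue-regular} if for each $\varepsilon>0$ there are a closed $F$ and an open $U$ with
\[F\subset A\subset U\quad\text{and}\quad\lambda(U\setminus F)<\varepsilon.\]
It is \textit{Lebesgue-measurable} if, in addition, the common value of its inner and outer measures exists as a real number.

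Measure theory in weak systems goes back to Yu and Simpson \cite{YS90}, and Yu \cite{Yu93} treated Borel sets in $\atr$. Regularity for Borel sets has since been analyzed by Dobrinen and Simpson \cite{DS04}, Kjos-Hanssen, Miller, and Solomon \cite{KMS12}, Simpson \cite{Si09}, and Westrick \cite{We}. The work closest to ours is that of Aguilera, Kouptchinsky, and Yokoyama \cite{AKY}. Answering a question of Simpson, they proved over $\atr$ that the regularity of analytic sets is equivalent to $\SIGMA^1_1$-Induction and that their measurability is equivalent to $\PI^1_1$-Comprehension. The first of these results is the case $|L|=1$ of our main theorem.

\begin{theorem}\label{Main}
Provably in $\atr$, the following are equivalent for every nonempty countable linear order $L$.
\begin{enumerate}
\item All $L$-differences of analytic sets are Lebesgue-regular; and
\item $\SIGMA^1_1$-Induction holds, and every $\SIGMA^1_1$-definable final segment of $L$ exists as a set.
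\end{enumerate}
\end{theorem}

We write $\Reg(L)$ for the first statement. As $L$ varies, the second turns into several familiar axioms. Recall that $L$ is \textit{scattered} if $\Q$ does not embed into it.

\begin{corollary}\label{Table}
The following hold over $\atr$.
\begin{enumerate}
\item The regularity of differences of coanalytic sets along all wellorders is equivalent to $\SIGMA^1_1$-Induction.
\item For an infinite wellorder $W$, $\Reg(W)$ is equivalent to $\PI^1_1$-Transfinite Induction along $W$.
\item The regularity of differences of analytic sets along all wellorders, or along all scattered orders, is equivalent to $\SIGMA^1_1$-Dependent Choice.
\item For $L$ not scattered, $\Reg(L)$ is equivalent to $\PI^1_1$-Comprehension.
\end{enumerate}
\end{corollary}

Thus the equivalence of \cite{AKY} holds for the entire hierarchy built on coanalytic sets. For the hierarchy built on analytic sets we can say exactly where it stops. In the next theorem, ordinals below $\Gamma_0$ are given by their usual notations, each of which is provably wellordered in $\atr$.

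\begin{theorem}\label{Levels}
Let $\omega\leq\alpha<\Gamma_0$ and $0<\beta<\Gamma_0$. Then $\atr+\Reg(\alpha)$ proves $\Reg(\beta)$ if and only if $\beta<\alpha^\omega$. In particular, $\Reg(\beta)$ is equivalent to $\SIGMA^1_1$-Induction over $\atr$ if and only if $\beta<\omega^\omega$.
\end{theorem}

The reversals are in \S\ref{SectRev}. There, one coarse approximation to a suitable difference yields a bound on the leftmost branch of a $\SIGMA^1_1$ tree. Regularity is proved in \S\ref{SectReg}. We start with a short proof for analytic sets, which replaces the forcing argument of \cite{AKY} by a recursion along a wellfounded tree. The main difficulty is then to show that finitely many pieces carry almost all of the measure. Countable additivity cannot be invoked, because the sequence of measures of the pieces need not exist. We instead minimize an ordinal attached to finite partitions of the index set. In \S\ref{SectSep} we build the models needed for Theorem \ref{Levels}, and in \S\ref{SectConc} we assemble the results.

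\section{Preliminaries and notation}
Our reference for subsystems of second-order arithmetic is Simpson \cite{Simpson}. Boldface classes of formulas allow set parameters. A family of analytic sets is given by one $\SIGMA^1_1$ formula with a variable for the index, or equivalently by a sequence of trees.

\subsection{Choice and induction}
We use three theorems of $\atr$ from \cite[Chapter V]{Simpson}: the schema $\SIGMA^1_1$-$\mathsf{AC}$, which makes $\SIGMA^1_1$ closed under number quantifiers; the comparability of wellorders; and the perfect set theorem, by which a tree either has a nonempty perfect subtree or has all its branches listed by a sequence.

Over $\aca$, $\SIGMA^1_1$-Induction is equivalent to $\PI^1_1$-Induction. It is also equivalent to \textit{finite comprehension}, the existence of $\{i<k:\phi(i)\}$ for every $k$ and every $\SIGMA^1_1$ formula $\phi$; see \cite[\S3]{AKY}. The following is a version of the classical selection theorem for $\PI^1_1$ relations.

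\begin{lemma}[$\atr$]\label{Selection}
For each $\PI^1_1$ formula $\psi$ there is a total function $f$ such that $\psi(n,f(n))$ holds whenever $\exists k\,\psi(n,k)$.
\end{lemma}
\begin{proof}
Take linear orders $X_{n,k}$ such that $\psi(n,k)$ holds exactly when $X_{n,k}$ is a wellorder. Call $k$ \textit{good for $n$} if, for each $j$, either $X_{n,j}$ is illfounded or $X_{n,k}$ embeds into it. This is a $\SIGMA^1_1$ property, so by $\SIGMA^1_1$-$\mathsf{AC}$ it suffices to find a good $k$ for each $n$.

If no $X_{n,j}$ is a wellorder, any $k$ is good. Otherwise fix a wellorder $X_{n,l}$. By recursion along it, for all $j$ at once, send each point to the least unused point of $X_{n,j}$ for as long as there is one. This gives the set of $j$ for which $X_{n,j}$ is isomorphic to an initial segment of $X_{n,l}$, together with these segments. By comparability, an index whose segment is shortest is good.
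\end{proof}

\subsection{Linear orders}
Let $\Cut(L)$ assert that every $\SIGMA^1_1$ final segment of $L$ exists. For a wellorder $W$, let $\TI(W)$ assert that every nonempty $\SIGMA^1_1$ subclass of $W$ has a least element; this is the contrapositive of $\PI^1_1$-Transfinite Induction along $W$. Each of $\Reg$, $\Cut$, and $\TI$ passes to suborders. For $\Reg$, assign the empty set to the unused indices; for $\Cut$, take upward closures. Upward closures also show that $\Cut(W)$ and $\TI(W)$ are equivalent for a wellorder $W$. If $W$ is infinite, they imply $\SIGMA^1_1$-Induction.

A \textit{cut} of $L$ is a set which is an initial segment of $L$, possibly $\varnothing$ or $L$. Cuts are linearly ordered by inclusion. For $a\in L$ we write $a^-$ for the cut $\{b:b<a\}$. The next fact is known; cf.\ Clote \cite{Cl89}.

\begin{lemma}[$\atr$]\label{Clote}
The cuts of a scattered order can be listed in a sequence.
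\end{lemma}
\begin{proof}
The cuts of $L$ are the branches of a binary tree. If they cannot be listed, there is a nonempty perfect set $P$ of cuts. Call an interval $(a,b)$, with endpoints in $L\cup\{\pm\infty\}$, \textit{wide} if some cut in $P$ falls between $a$ and $b$. This is an arithmetical property. Since $P$ is perfect, a wide interval contains two such cuts $p<q$, and any $c\in q\setminus p$ splits it into two wide intervals. Iterating, we embed $\Q$ into $L$.
\end{proof}

When $L$ is scattered, we accordingly treat its cuts as numbers.

\begin{lemma}[$\atr$]\label{Blocks}
Let $L$ be scattered, and let $r$ assign to each cut $p\neq L$ a cut $r(p)>p$. There are a wellordered set $W$ of cuts and a map $w\mapsto w^+$ with $w<w^+\leq r(w)$ such that the sets $w^+\setminus w$, for $w\in W$, partition $L$. Moreover, $W$ embeds into $L$, and $w=\bigcup\{v^+:v\in W,\ v<w\}$ for all $w\in W$.
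\end{lemma}
\begin{proof}
Go through the cuts $p\neq L$ in the order of the list. If $p$ lies in none of the intervals $[w,w^+)$ chosen so far, put $p$ into $W$, and let $p^+$ be the least among $r(p)$ and the previously chosen members of $W$ above $p$. The resulting intervals partition the cuts other than $L$. Since $a\in w^+\setminus w$ if and only if $a^-\in[w,w^+)$, the sets $w^+\setminus w$ partition $L$ into nonempty intervals ordered like $W$. This gives the embedding and the formula for $w$.

Suppose $W$ had a strictly descending sequence. Its intersection $u$ lies in some $[w,w^+)$. Some term of the sequence lies strictly between $u$ and $w^+$, contradicting the disjointness of the intervals.
\end{proof}

\begin{lemma}[$\atr$]\label{CutChar}
Let $L$ be a countable linear order.
\begin{enumerate}
\item If $L$ is scattered, then $\Cut(L)$ holds if and only if $\TI(W)$ holds for every wellorder $W$ embeddable into $L$.
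\item If $L$ is not scattered, then $\Cut(L)$ and $\SIGMA^1_1$-Induction together imply $\PI^1_1$-Comprehension.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The forward direction was noted above. For the converse, let $J$ be a nonempty $\SIGMA^1_1$ final segment. By Lemma \ref{Selection}, choose cuts $r(p)>p$ so that $r(p)$ is disjoint from $J$ whenever some cut $q>p$ is. Take $W$ from Lemma \ref{Blocks}, and use $\TI(W)$ to find the least $w\in W$ such that $w^+$ meets $J$. Then $w$ is disjoint from $J$. As $r(w)$ meets $J$, so does every cut above $w$. Hence $J=L\setminus w$.

(2) We argue as in \cite[\S3]{AKY}. Given a $\SIGMA^1_1$ formula $\phi$, use $\Cut(\Q)$ to form the set $J$ of rationals $q$ such that $q\geq-\sum_{i\in X}3^{-i}$ for some finite set $X$ of solutions of $\phi$. Each $X_k=\{i<k:\phi(i)\}$ exists by finite comprehension, and
\[\phi(k)\ \leftrightarrow\ -3^{-k}-\sum_{i\in X_k}3^{-i}\in J.\]
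Thus $\{k:\phi(k)\}$ is obtained from $J$ by primitive recursion.
\end{proof}

\subsection{Measure theory}
From now on we work in $2^\N$ with the coin-tossing measure $\lambda$. Binary expansion identifies this space with $[0,1]$ outside a sequence of points, and such a sequence has open covers of arbitrarily small measure. So the change of space affects none of our statements. In $\aca$, measures of open and closed sets exist and obey the usual laws. In particular, compactness gives $\lambda(F)\leq\lambda(U)$ whenever a closed set $F$ is contained in an open set $U$.

We need an effective Fatou lemma. It is a weak form of a theorem of Conidis, and the proof follows Bauwens's argument in \cite{BMSV}.

\begin{lemma}[$\aca$]\label{Fatou}
Given open sets $U_k$ of measure at most $r$, and $\delta>0$, one can define arithmetically and uniformly an open set of measure at most $r+\delta$ containing every point which lies in all but finitely many $U_k$.
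\end{lemma}
\begin{proof}
Write $U_{k,l}=U_k\cap\dots\cap U_l$. Let $l_k\geq k$ be least such that $\lambda(U_{k,l_k})<\inf_l\lambda(U_{k,l})+\delta2^{-k-1}$, and take $\bigcup_kU_{k,l_k}$. If $l\geq l_k$, then $\lambda(U_{k,l_k}\setminus U_l)\leq\delta2^{-k-1}$. So each finite subunion has measure at most $\lambda(U_l)+\delta$ for large $l$.
\end{proof}

\section{Reversals}\label{SectRev}
This section takes place in $\aca$. If $L\neq\varnothing$, then $\Reg(L)$ makes all analytic sets regular, and so implies finite comprehension \cite[\S3]{AKY}. Indeed, take distinct binary strings $\sigma_i$ of length $k$, for $i<k$, and approximate $\bigcup\{[\sigma_i]:\phi(i)\}$ by $F$ and $U$ with $\lambda(U\setminus F)<2^{-k}$. Then $\phi(i)$ holds exactly when $F\cap[\sigma_i]$ has positive measure.

For $s,t\in\N^{<\N}$, we say that $t$ is \textit{to the left} of $s$ if they differ somewhere and $t$ is smaller at the first difference. In the Kleene--Brouwer order, $t<_{KB}s$ if $t$ properly extends $s$ or is to its left. A node of a definable tree $J$ is \textit{leftmost} if no node of $J$ is to its left. There is at most one leftmost node of each length, and initial segments of leftmost nodes are leftmost.

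The next lemma is the source of both reversals. The idea of coding values by independent sets, and recovering a short list of candidates from an open cover, comes from Bartoszy\'nski \cite{Ba84}; see \cite{KMS12} for an effective use.

\begin{lemma}\label{Leftmost}
Let $T\subset\N^{<\N}$ be a tree and assume $\Reg(L)$, where $L=(T\setminus\{\varnothing\},<_{KB})$. Let $J$ be a nonempty $\SIGMA^1_1$-definable subtree of $T$ in which every leftmost node has a proper extension. Then there is a function $g$ such that, for every $n$, $J$ has a leftmost node of length $n$ and its code is at most $g(n)$.
\end{lemma}
\begin{proof}
As $L\neq\varnothing$, finite comprehension is available. So each leftmost node has a least immediate successor in $J$, and this is again leftmost.

Using disjoint blocks of coordinates, fix independent clopen sets $C_s$, for $s\in L$, with $\lambda(C_s)=2^{-|s|-3}$. Define analytic sets
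\[A_t=\big\{x: t\in J\text{ and }x\notin C_u\text{ whenever }\varnothing\neq u\subsetneq t\big\}\qquad(t\in L).\]
Let $s\neq\varnothing$ be leftmost. Every $t\in J$ with $t<_{KB}s$ properly extends $s$, so $A_t$ misses $C_s$. Hence
\begin{equation}\label{eqPiece}
P_s\supset C_s\setminus\bigcup_{\varnothing\neq u\subsetneq s}C_u.
\end{equation}
By independence, the clopen set on the right has measure at least $\frac78\lambda(C_s)$.

Let $D$ be the union of the pieces $P_t$ with $|t|$ even. Choose a closed $F\subset D$ and an open $U_0\supset D$ with $\lambda(U_0\setminus F)<1/2$, and let $U_1$ be the complement of $F$. Then $U_i$ contains $P_t$ whenever $|t|\equiv i\pmod 2$, and $\lambda(U_0)+\lambda(U_1)<3/2$. Fix $i$ with $\lambda(U_i)<3/4$, and form the sets
\[S_n=\big\{s\in L:|s|=n\text{ and }\lambda(U_i\cap C_s)\geq\tfrac78\lambda(C_s)\big\}.\]
By \eqref{eqPiece}, a leftmost node of positive length $n\equiv i\pmod 2$ belongs to $S_n$.

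Each $S_n$ is finite. To see this, put $p=2^{-n-3}$, take distinct $s_1,\dots,s_d\in S_n$, and consider the step function $h=\sum_{j}(1_{C_{s_j}}-p)$. Its summands are orthogonal, so
\[\frac{dp}{8}\leq\int_{U_i}h\,d\lambda\leq\Big(\int h^2\,d\lambda\Big)^{1/2}\leq\sqrt{dp}.\]
Therefore $d\leq64/p$.

Every leftmost node of length at most $n$ is an initial segment of a member of $\bigcup_{m\leq n+2}S_m$. Arithmetical comprehension thus gives a function $g$ such that $g(n)$ bounds the codes of these nodes. Being leftmost is the conjunction of a $\SIGMA^1_1$ and a $\PI^1_1$ condition, so these nodes form a finite set. Its longest member has length $n$, since otherwise it could be extended within the set.
\end{proof}

\begin{lemma}\label{RevTI}
If $W$ is a wellorder, then $\Reg(W)$ implies $\TI(W)$.
\end{lemma}
\begin{proof}
Write $\prec$ for the order of $W$, whose field is a subset of $\N$. For $a\in W$, define a sequence $s_a$ as follows. Its next entry is always the numerically least $b\succeq a$ which is $\prec$-below all earlier entries, and it stops on reaching $a$. The entries increase numerically and are at most $a$, so it does stop. A nonempty initial segment of $s_a$ with last entry $b$ equals $s_b$. Thus $T=\{s_a:a\in W\}\cup\{\varnothing\}$ is a tree of $\prec$-descending sequences, and it has no branch.

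If $a\prec b$, then $s_a<_{KB}s_b$. Indeed, $a$ does not occur in $s_b$, so $s_a$ is not an initial segment of $s_b$. If they differ somewhere, then at the first difference the entry of $s_a$ is a minimum over a larger set. So $W$ is isomorphic to $(T\setminus\{\varnothing\},<_{KB})$.

Suppose $I$ is a nonempty $\SIGMA^1_1$ subclass of $W$ with no least element. We may assume it is upward closed, so that $J=\{s_a:a\in I\}\cup\{\varnothing\}$ is a subtree of $T$. Since $J$ has no $<_{KB}$-least element, each leftmost node has a proper extension in $J$. Take $g$ from Lemma \ref{Leftmost}. Then
\[T_g=\{s\in T:\text{the code of }s{\restriction}n\text{ is at most }g(n)\text{ for all }n\leq|s|\}\]
is infinite and finitely branching. K\"onig's lemma gives a branch of $T$, a contradiction.
\end{proof}

\begin{lemma}\label{RevCA}
$\Reg(\Q)$ implies $\PI^1_1$-Comprehension.
\end{lemma}
\begin{proof}
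Every countable linear order embeds into $\Q$, so Lemma \ref{Leftmost} applies to every tree. Given trees $T_i$, we must form the set of $i$ such that $T_i$ has a branch. Let $T_i'$ consist of the sequences $0^\frown s$ with $s\in T_i$ and the finite sequences of $1$'s. Let $T$ be the tree of all $s$ such that, for each $i$, the sequence $s(\langle i,0\rangle),s(\langle i,1\rangle),\dots$, as far as it is defined, belongs to $T_i'$. Here the pairing function is increasing in its second argument. Let $J$ consist of the nodes lying on a branch of $T$, take $g$ from Lemma \ref{Leftmost}, and define $T_g$ as above.

Suppose $T_i$ has a branch, and let $s$ be leftmost with $|s|>\langle i,0\rangle$. Then $s(\langle i,0\rangle)=0$. Otherwise we could take a branch through $s$ and replace its $i$th component by one beginning with $0$, obtaining a node of $J$ to the left of $s$. Consequently $T_g$ has arbitrarily long nodes with value $0$ at $\langle i,0\rangle$. Conversely, if $T_g$ has such nodes, K\"onig's lemma yields a branch of $T_i$. The required set is therefore arithmetical in $T_g$.
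\end{proof}

\begin{remark}
Without $\TI(W)$, a point of $\bigcup_aA_a$ might have no least index, and so lie in no piece. The reversals do not depend on leaving such points out of the difference. They use only the existence of some regular set which contains the pieces indexed by $E$ and misses the other pieces.
\end{remark}

\section{Proof of regularity}\label{SectReg}
In this section we reason in $\atr$, and mention further hypotheses when they are used.

\subsection{Analytic sets}
Let $A$ be analytic and $r$ rational. We write $\lambda(A)\geq r$ if, for each $\delta>0$, $A$ has a closed subset of measure at least $r-\delta$. We write $\lambda(A)<r$ if $A$ has an open superset of measure less than $r$. Neither notation presupposes that a number $\lambda(A)$ exists. The following lemma is modeled on the proof of Choquet's capacitability theorem \cite[30.13]{Ke95}.

\begin{lemma}\label{Dichotomy}
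Exactly one of $\lambda(A)\geq r$ and $\lambda(A)<r$ holds, and the former is a $\SIGMA^1_1$ condition on $r$ and the code of $A$. Moreover, for sequences of analytic sets $A_i$ and rationals $r_i$ and $\delta_i>0$:
\begin{enumerate}
\item if $\lambda(A_i)\geq r_i$ for all $i$, there is a sequence of closed $F_i\subset A_i$ with $\lambda(F_i)\geq r_i-\delta_i$;
\item if $\lambda(A_i)<r_i$ for all $i$, there is a sequence of open $U_i\supset A_i$ with $\lambda(U_i)<r_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be the projection of the set of branches of a tree $T$ on $2\times\N$. Write $t\leq s$ if $t$ and $s$ have the same length and $t$ is pointwise at most $s$. The sets
\[Q_s=\{x:\exists t\leq s\ (x{\restriction}|s|,t)\in T\}\]
are clopen and shrink as $s$ is extended. So $S_q=\{s:\lambda(Q_s)\geq q\}$ is a tree for each rational $q$.

If $f$ is a branch of $S_q$, then $\bigcap_nQ_{f\restriction n}$ is closed and has measure at least $q$. It is contained in $A$ by K\"onig's lemma.

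Suppose instead that $S_q$ is wellfounded, and fix $\delta>0$. For $s\notin S_q$ put $U_s=Q_s$. By arithmetical transfinite recursion, for $s\in S_q$ let $U_s$ be the result of applying Lemma \ref{Fatou} to $(U_{s^\frown k})_k$ with error $\delta2^{-|s|-1}$. Arithmetical transfinite induction gives $\lambda(U_s)\leq q+\delta2^{-|s|}$. Now fix a branch $(x,y)$ of $T$. We claim that $x\in U_s$ whenever $y{\restriction}|s|\leq s$. This is clear for $s\notin S_q$. For $s\in S_q$, the hypothesis passes to $s^\frown k$ for all $k\geq y(|s|)$, so the claim follows by another arithmetical transfinite induction. Thus $U_\varnothing$ is an open cover of $A$ of measure at most $q+\delta$.

The two alternatives in the lemma are incompatible. We have shown that the first holds if $S_q$ has a branch for every $q<r$, and that the second holds otherwise. This proves the first sentence. For (1), choose branches by $\SIGMA^1_1$-$\mathsf{AC}$. For (2), use Lemma \ref{Selection} to choose $q_i<r_i$ whose trees are wellfounded, and perform the recursions simultaneously.
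\end{proof}

\begin{lemma}\label{Continuity}
Let $(A_k)_k$ be a sequence of analytic sets.
\begin{enumerate}
\item If it increases and $\lambda(A_k)<r$ for all $k$, then $\lambda(\bigcup_kA_k)<r+\delta$ for all $\delta>0$.
\item If it decreases and $\lambda(A_k)\geq r$ for all $k$, then $\lambda(\bigcap_kA_k)\geq r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Lemma \ref{Fatou} to a sequence of open covers. For (2), choose closed $F_k\subset A_k$ of measure at least $r-\delta$ and apply Lemma \ref{Fatou} to their complements. We get a closed set of measure at least $r-2\delta$, each of whose points lies in infinitely many $F_k$, and hence in every $A_k$.
\end{proof}

\begin{lemma}\label{Finite}
Assume $\SIGMA^1_1$-Induction. Let $A_i\subset A_i'$, for $i<k$, be analytic, and put $D=\bigcup_{i<k}(A_i'\setminus A_i)$. Then $D$ is regular. If $\lambda(A_i)\geq r_i$ and $\lambda(A_i')<r_i'$ for all $i<k$, and $\sum_i(r_i'-r_i)<\varepsilon$, then $D$ has an open cover of measure less than $\varepsilon$.
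\end{lemma}
\begin{proof}
Fix $N>0$. By finite comprehension, we can list for each of the $2k$ sets the largest $j\leq N$ for which its measure is $\geq j/N$. Lemma \ref{Dichotomy} then gives closed and open approximations $F_i\subset A_i\subset U_i$ and $F_i'\subset A_i'\subset U_i'$, each with error less than $2/N$. Now
\[\bigcup_{i<k}(F_i'\setminus U_i)\ \subset\ D\ \subset\ \bigcup_{i<k}(U_i'\setminus F_i),\]
and the two sides differ in measure by at most $4k/N$. Under the additional hypotheses, $\lambda(U_i'\setminus F_i)\leq r_i'-r_i+4/N$. Taking $N$ large proves both assertions.
\end{proof}

This already contains the regularity theorem of \cite{AKY}. With comprehension in place of induction, the argument handles infinitely many sets at once.

\begin{lemma}\label{FromCA}
Assume $\PI^1_1$-Comprehension. For every $L$, all $L$-differences of analytic sets are measurable.
\end{lemma}
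\begin{proof}
For any sequence of analytic sets $A_i$, the set $\{(i,r):\lambda(A_i)\geq r\}$ now exists. As in the last proof, we obtain a double sequence of closed and open sets $F_{a,n}\subset P_a\subset U_{a,n}$ with errors less than $2^{-a-n}$, where $a\in L\subset\N$. The set $\bigcup_{a\in E}P_a$ is approximated from outside by $\bigcup_{a\in E}U_{a,n}$ and from inside by finite subunions of $\bigcup_{a\in E}F_{a,n}$. Its measure is $\inf_n\lambda(\bigcup_{a\in E}U_{a,n})$.
\end{proof}

\subsection{Wellordered families}
\begin{definition}
A family is \textit{tight} if for each $\varepsilon>0$ some open set of measure less than $\varepsilon$ contains all but finitely many of its pieces.
\end{definition}

Under $\SIGMA^1_1$-Induction, a finite union of pieces of an analytic family is regular by Lemma \ref{Finite}. Hence every difference of a tight analytic family is regular.

\begin{lemma}\label{TightWO}
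Assume $\SIGMA^1_1$-Induction and $\TI(W)$, where $W$ is a wellorder. Then every family $(A_a)_{a\in W}$ of analytic sets is tight.
\end{lemma}
\begin{proof}
We may assume $W\neq\varnothing$. Cantor's normal form theorem is provable in $\atr$ (Hirst \cite{Hi94}). So we may identify $W$ with the set of terms below some $\theta$ in a system of Cantor normal forms whose exponents come from a wellorder. Let $e$ be the leading exponent of $\theta$. For $\gamma\leq\theta$ write $B_\gamma=\bigcup_{a<\gamma}A_a$. Given $\varepsilon>0$, fix positive integers $N_\gamma$ with $\sum_{\gamma\leq\theta}2/N_\gamma<\varepsilon$.

A \textit{marked partition} is a finite sequence $0=\gamma_0<\dots<\gamma_k=\theta$ with $\gamma_{i+1}=\gamma_i+\omega^{d_i}$, together with integers $0\leq t_i\leq N_{\gamma_{i+1}}$ for $i<k$. It is \textit{sound} if
\begin{equation}\label{eqSound}
\lambda(B_{\gamma_i})\geq1-t_i/N_{\gamma_{i+1}}\quad\text{for all }i<k.
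\end{equation}
Its \textit{weight} is the natural sum of the ordinals $\omega^{d_i}\cdot t_i$.

Soundness is $\SIGMA^1_1$ by Lemma \ref{Dichotomy}. Condition \eqref{eqSound} is trivial when $t_i$ has its largest allowed value, so the normal form of $\theta$ provides a sound partition. Every weight has the form $\omega^e\cdot m+\xi$ with $m\in\N$ and $\xi<\omega^e\leq\theta$. Minimizing first $m$, by induction, and then $\xi$, by $\TI(W)$, we obtain a sound partition of least weight.

Consider one of its blocks $[\gamma_i,\gamma_{i+1})$ with $d_i>0$, and put $N=N_{\gamma_{i+1}}$ and $q=1-t_i/N$.

\begin{claim}
If $\gamma_i<\gamma<\gamma_{i+1}$, then $\lambda(B_\gamma)<q+1/N$.
\end{claim}
\begin{proof}
Otherwise $\lambda(B_\gamma)\geq1-(t_i-1)/N$, and in particular $t_i\geq1$. Split $[\gamma_i,\gamma)$ into finitely many blocks with exponents below $d_i$, and give each its largest allowed mark. The remaining block $[\gamma,\gamma_{i+1})$ has exponent $d_i$; give it the mark $t_i-1$. The new partition is sound. In its weight, one copy of $\omega^{d_i}$ has been replaced by finitely many smaller powers of $\omega$. This contradicts minimality.
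\end{proof}

Since $\gamma_{i+1}$ is a limit, Lemma \ref{Continuity}(1), applied along a cofinal sequence, gives $\lambda(B_{\gamma_{i+1}})<q+2/N$. By soundness, $\lambda(B_{\gamma_i})\geq q$. Lemma \ref{Finite} now provides an open cover of
\[\bigcup\{B_{\gamma_{i+1}}\setminus B_{\gamma_i}:d_i>0\}\]
of measure less than $\varepsilon$. It contains every piece whose index lies in a block of positive exponent. The other blocks are singletons, and there are finitely many of them.
\end{proof}

\subsection{Scattered families}
In a scattered order, measure can also accumulate at a cut from the right. It turns out that this costs no further axioms, because Lemma \ref{Selection} supplies a modulus for such limits.

\begin{lemma}\label{TightSc}
Assume $\SIGMA^1_1$-Induction and $\Cut(L)$, where $L$ is scattered. Then every family $(A_a)_{a\in L}$ of analytic sets is tight.
\end{lemma}
\begin{proof}
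For a cut $p$, put $B_p=\bigcup_{a\in p}A_a$. Given $\varepsilon>0$, fix positive integers $N_p$ with $\sum_p1/N_p<\varepsilon/2$. Apply Lemma \ref{Selection} to the $\PI^1_1$ relation ``$q>p$ and $\lambda(B_q)<j/N_p$,'' selecting $q$ from $(p,j)$. For $p\neq L$, let $r(p)$ be the least cut above $p$ among $L$ and the values selected for $j\leq N_p$. Then, for $j\leq N_p$,
\begin{equation}\label{eqModulus}
\lambda(B_{r(p)})\geq j/N_p\quad\text{implies}\quad\lambda(B_q)\geq j/N_p\text{ for all }q>p.
\end{equation}

Take $W$ from Lemma \ref{Blocks}. It embeds into $L$, so $\TI(W)$ holds. The pieces of the family $(B_{w^+})_{w\in W}$ are the sets $B_{w^+}\setminus B_w$. By Lemma \ref{TightWO}, there are a finite $G\subset W$ and an open set $V$ of measure less than $\varepsilon/2$ containing these pieces for all $w\in W\setminus G$.

For $w\in G$, let $B_w'=\bigcap_{q>w}B_q$, and let $j_w\leq N_w$ be largest with $\lambda(B_{w^+})\geq j_w/N_w$. The list of the $j_w$ exists by finite comprehension. Since $w^+\leq r(w)$, \eqref{eqModulus} and Lemma \ref{Continuity}(2) give $\lambda(B_w')\geq j_w/N_w$. On the other hand, $\lambda(B_{w^+})<(j_w+1)/N_w$. By Lemma \ref{Finite}, the set $\bigcup_{w\in G}(B_{w^+}\setminus B_w')$ has an open cover $V'$ of measure less than $\varepsilon/2$.

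Let $a\in L$, say $a\in w^+\setminus w$. Then $w\leq a^-$ and $P_a\subset B_{w^+}\setminus B_{a^-}$. If $w\notin G$, then $P_a\subset V$. If $w\in G$ and $w<a^-$, then $P_a\subset V'$. Only the finitely many $a$ with $a^-\in G$ remain.
\end{proof}

\section{Separating the levels}\label{SectSep}
We now argue in the metatheory and use the notations below $\Gamma_0$, coded so that every number is a notation. The proof below uses iterated reflection principles, in the manner of Schmerl \cite{Sc79} and of Pakhomov and Walsh \cite{PW21}. For related separations in first-order arithmetic, see Sommer \cite{So95}.

\begin{lemma}\label{Model}
For $\omega\leq\alpha<\Gamma_0$, there is a model of $\atr+\TI(\alpha)+\lnot\TI(\alpha^\omega)$.
\end{lemma}
\begin{proof}
Since $(\alpha\cdot\omega)^\omega=\alpha^\omega$, we may assume that $\alpha$ is a limit. Write $\Con(\chi)$ for the consistency statement of $\atr+\chi$; a dot over a variable indicates substitution of its numeral. Let $\sigma(e,m,\zeta)$ be a $\Sigma^1_1$ formula which is provably universal for $\Sigma^1_1$ formulas in $m,\zeta$ without set parameters. By the diagonal lemma, there is a $\Pi^1_1$ formula $R$ such that $\atr$ proves
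\[R(\xi)\leftrightarrow\forall\zeta<\xi\ \forall e,m\ \Big(\sigma(e,m,\zeta)\to\Con\big(\sigma(\dot e,\dot m,\dot\zeta)\wedge R(\dot\zeta)\big)\Big).\]
By transfinite induction, $R(\xi)$ is true for every $\xi$. Provably in $\atr$, $R$ is downward closed. Moreover, if $\tau(m,\zeta)$ is $\Sigma^1_1$ and $\chi(m)$ is the formula $\exists\zeta\,(\tau(m,\zeta)\wedge R(\zeta))$, then $\atr$ proves
\begin{equation}\label{eqRefl}
\lnot\Con(\chi(\dot m))\wedge\tau(m,\zeta)\to\lnot R(\zeta+1).
\end{equation}

We build the model by a Henkin construction. Add countably many number and set constants to the language, including a distinguished number constant $m$. A \textit{condition} is a triple $(\theta,\eta,i)$, where $i\in\omega$, $\eta$ is a number constant, and $\theta$ is an arithmetical sentence with the conjunct $m>i+1$, such that
\[\atr+\theta+R(\eta+\alpha^{m-i})+(m=\bar n)\]
is consistent for infinitely many $n\in\omega$. A condition $(\theta',\eta',i')$ \textit{extends} it if $\theta$ is a conjunct of $\theta'$ and $\atr+\theta'$ proves $\eta\leq\eta'$. We start with $(m>1\wedge\eta=0,\eta,0)$, which is a condition because $R$ is true.

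Without changing $\eta$ or $i$, we can extend a condition so as to decide a given arithmetical sentence, by the pigeonhole principle. We can likewise add a fresh witness for a number quantifier, or for an instance of one of the $\Pi^1_2$ axioms of $\atr$. Any sequence of extensions that performs all of these tasks determines a term model $M$ of $\atr$, which satisfies each $\theta$ in the sequence. Furthermore,
\begin{equation}\label{eqLeft}
M\models R(\eta)\quad\text{for each $\eta$ in the sequence.}
\end{equation}
Indeed, a counterexample would be named by a set constant. Some later $\theta'$ would then imply $\lnot R(\eta)$, whereas it is consistent with $R(\eta'+\alpha^{m-i'})$ and implies $\eta\leq\eta'$.

\begin{claim}\label{Step}
Let $(\theta,\eta,i)$ be a condition and put $\delta=\alpha^{m-i-1}$. Let $\phi$ be a $\SIGMA^1_1$ formula with constants such that $\atr+\theta$ proves $\exists c<\alpha\ \phi(c)$. There are an extension and a constant $c$ such that, in any model $M$ obtained by continuing the construction, $c$ is the least solution of $\phi$ below $\alpha$, and
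\[M\models R(\eta+\delta\cdot c+1)\wedge\lnot R(\eta+\delta\cdot(c+1)+1).\]
\end{claim}
\begin{proof}
Write $\phi(c)$ as $\exists Y\,\phi_0(c,Y)$ with $\phi_0$ arithmetical, and let $\zeta_c=\eta+\delta\cdot(c+1)$. Obtain a $\Sigma^1_1$ formula $\tau(m,\zeta)$ from
\[\theta\wedge\exists c<\alpha\ (\phi(c)\wedge\zeta=\zeta_c)\]
by existentially quantifying all new constants except $m$. Define $\chi$ from $\tau$ as above. Since $\zeta_c\leq\eta+\alpha^{m-i}$ for $c<\alpha$, the theory $\atr+\chi(\bar n)$ is consistent for infinitely many $n$. For these $n$, it remains consistent with $\lnot\Con(\chi(\bar n))$, by the second incompleteness theorem. With fresh constants $c,Y,\eta'$, let $\theta'$ be
\[\theta\ \wedge\ m>i+2\ \wedge\ c<\alpha\ \wedge\ \phi_0(c,Y)\ \wedge\ \eta'=\eta+\delta\cdot c+1\ \wedge\ \lnot\Con(\chi(\dot m)).\]
As $\delta$ is infinite, $\eta'+\delta=\zeta_c$. Interpreting the constants by witnesses to $\chi(\bar n)$, we see that $(\theta',\eta',i+1)$ is a condition.

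In $M$ we have $\phi(c)$, and $R(\eta')$ by \eqref{eqLeft}. If $d<\alpha$ is any solution of $\phi$ in $M$, then $\tau(m,\zeta_d)$ holds, so $\lnot R(\zeta_d+1)$ by \eqref{eqRefl}. This applies to $d=c$. It also excludes $d<c$, for then $\zeta_d+1\leq\eta'$.
\end{proof}

We interleave two further kinds of tasks. First, for each formula $\exists Y\,\phi_0(c,Y)$ and all constants $k,Z$, we decide the sentence $k<\alpha\wedge\phi_0(k,Z)$, and apply Claim \ref{Step} if the decision is positive. This ensures $M\models\TI(\alpha)$.

Second, we arrange that $R$ fails below $\alpha^\omega$ but has no least counterexample. Applying the claim to the initial condition and the formula $c=0$ gives $M\models\lnot R(\alpha^{m-1}+1)$. Later, for each number constant $\gamma$, we decide whether $\gamma<\eta+\delta\cdot\alpha$, with $\eta$ and $\delta$ taken from the current condition. If so, we apply the claim to the formula $\gamma\leq\eta+\delta\cdot c$, which has a solution because $\alpha$ is a limit. Then $M\models R(\gamma)$. If not, we apply it to $c=0$, and $R$ fails at $\eta+\delta+1<\gamma$. In neither case is $\gamma$ the least counterexample. Since $\lnot R$ is $\Sigma^1_1$, $\TI(\alpha^\omega)$ fails in $M$.
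\end{proof}

\section{Conclusions}\label{SectConc}
\begin{proof}[Proof of Theorem \ref{Main}]
Both statements imply $\SIGMA^1_1$-Induction, so we assume it.

\textsc{Case I}: $L$ is scattered. If $\Reg(L)$ holds, then Lemma \ref{RevTI} gives $\TI(W)$ for every wellorder $W$ embeddable into $L$, and Lemma \ref{CutChar}(1) gives $\Cut(L)$. Conversely, $\Cut(L)$ makes every analytic family indexed by $L$ tight, by Lemma \ref{TightSc}. Its differences are then regular.

\textsc{Case II}: $L$ is not scattered. By Lemmas \ref{RevCA} and \ref{CutChar}(2), each of $\Reg(L)$ and $\Cut(L)$ implies $\PI^1_1$-Comprehension. This in turn implies $\Cut(L)$ trivially, and $\Reg(L)$ by Lemma \ref{FromCA}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Table}]
Item (4) is Case II above. Item (2) holds because $\Cut(W)$ is equivalent to $\TI(W)$, which implies $\SIGMA^1_1$-Induction for infinite $W$. Over $\aca$, $\SIGMA^1_1$-Dependent Choice is equivalent to $\PI^1_1$-Transfinite Induction along all wellorders \cite[Theorem VIII.5.12]{Simpson}. Together with Theorem \ref{Main} and Lemma \ref{CutChar}(1), this gives (3).

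For (1), the reversal already follows from differences of length one. Assume $\SIGMA^1_1$-Induction and let $(C_a)_{a\in W}$ be a wellordered family of coanalytic sets. For $a\in W+1$, let $A_a$ be the complement of $\bigcup_{b<a}C_b$. These sets are analytic and decreasing, and for $a\in W$,
\[C_a\setminus\bigcup_{b<a}C_b=A_a\setminus\bigcup_{b>a}A_b.\]
So every difference of the $C_a$ is an $L$-difference of analytic sets, where $L$ is the reverse of $W+1$. This order is scattered, and its wellordered suborders are finite. Finite comprehension and Lemma \ref{CutChar}(1) give $\Cut(L)$, and Theorem \ref{Main} gives $\Reg(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Levels}]
By Corollary \ref{Table}(2), we may replace $\Reg$ by $\TI$ at infinite ordinals. Each $\xi<\alpha^{n+1}$ is uniquely of the form $\alpha^n\cdot c+\zeta$ with $c<\alpha$ and $\zeta<\alpha^n$. Minimizing $c$ and then $\zeta$ shows that $\TI(\alpha)$ and $\TI(\alpha^n)$ imply $\TI(\alpha^{n+1})$. Hence $\atr+\Reg(\alpha)$ proves $\Reg(\beta)$ for each $\beta<\alpha^\omega$. For $\beta\geq\alpha^\omega$ it does not, by Lemma \ref{Model}. The last assertion is the case $\alpha=\omega$.
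\end{proof}

We end by observing that all of these distinctions disappear once the measure is required to exist.

\begin{theorem}
Provably in $\atr$, for every nonempty countable linear order $L$, the measurability of all $L$-differences of analytic sets is equivalent to $\PI^1_1$-Comprehension.
\end{theorem}
\begin{proof}
One direction is Lemma \ref{FromCA}. For the other, analytic sets are $L$-differences, and their measurability implies $\PI^1_1$-Comprehension by \cite[Theorem 2]{AKY}.
\end{proof}

\end{document}
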